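\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\pa}{\partial}
\newcommand{\sq}{\square}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A short proof of multiscale regularity for QED in d=3}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Dimock's local regularity theorem for
the multiscale minimizers of the abelian lattice gauge action in $d=3$.
On the dual lattice, block averages are pairings with Whitney forms.
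The field strength of a minimizer is then a sum of Whitney forms and the
gradient of a scalar, and one weighted energy estimate bounds it pointwise.
The potential is recovered with the free Green's function.
No random walk expansion, multiscale propagator, or induction on the number of
scales is needed.
\end{abstract}

\section{Introduction}

We consider an abelian gauge field $\cA$ on the lattice $(\bbZ/L^N\bbZ)^3$,
with $L\geq 3$ odd and with action $\frac12\|d\cA\|^2$.
In Balaban's renormalization group this field is averaged over larger and larger
blocks, in smaller and smaller regions.
After $k$ steps there are regions $\Om_1\supset\dots\supset\Om_k$ and fields $A_j$
on lattices of spacing $L^j$. The background field solves the problem
\be \label{problem}
\textrm{minimize } \|d\cA\|^2 \quad \textrm{ subject to } \quad
\cQ_j\cA=A_j \ \textrm{ on } \ \Om_j-\Om_{j+1},
\ee
with $\cA$ fixed outside $\Om_1$. Here $\cQ_j$ averages over blocks of side $L^j$.

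The small field conditions control only the field strengths $dA_j$, whereas the
fermion propagators of QED require bounds on the potential $\cA$.
The link is the regularity theorem of Dimock \cite[Theorem 1]{Dim17}.
It says that locally, in a suitable gauge, the minimizer, its first derivatives,
and their H\"older norms are bounded in terms of the $dA_j$ alone, uniformly in
$N$, $k$ and the regions. It is used in his proof of ultraviolet stability
\cite{Dim20}.

Minimizers of this kind were studied by Balaban \cite{Bal84a}, \cite{Bal84b} and by
Balaban, Imbrie, and Jaffe \cite{BIJ85}. Regularity for a single scale is in
\cite{Dim15}. The multiscale proof in \cite{Dim17} adapts Balaban's non-abelian
argument \cite{Bal85a}, \cite{Bal85b}, and we know of no other.
It is an induction on $k$. Each step compares the minimizer with an approximate
one, loses a constant, and regains it by solving a second, localized multiscale
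problem. The input is the set of decay and H\"older estimates for multiscale
Landau gauge operators which \cite{Bal84a}, \cite{Bal84b} obtain by random walk
expansions.

In this paper we prove the theorem directly from (\ref{problem}), without any of
that input. We work with the gauge invariant quantities $F=d\cA$ and
$J=\curl F$. In section \ref{averaging} we observe that $J$ is affine on each block.
In section \ref{bounds} this gives a mean value inequality for $F$ and a
decomposition
\be
F=\sum_e\si(e)W_e+\nabla\phi ,
\ee
in which $\si$ and $\phi$ are bounded locally by $F$. The pairing of $F$ with a
gradient is zero, and its pairing with the Whitney form $W_e$ is a multiple of the
datum $dA_j(e)$. So we multiply $\si$ and $\phi$ by a slowly decaying weight and
pair with $F$. The result is a pointwise bound on $F$ (lemma \ref{max}), from which
theorem \ref{REG} follows by potential theory. The remarks after the theorem compare
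its statement with the one in \cite{Dim17}. One hypothesis is dropped, and the
conventions that are needed but left implicit there are written out.

Several of the tools are borrowed. The $W_e$ are lattice versions of Whitney forms
\cite{Whi57}, or of N\'ed\'elec's cubical elements \cite{Ned80}, and lemma
\ref{one} is their familiar commuting interpolation property.
The use of exponential weights goes back to Combes and Thomas \cite{CoTh73}; for scalar
block averaging see \cite{DST23}. Passing from local $L^2$ estimates to a maximum
norm bound is standard for finite element projections \cite{DDW75}, \cite{CrTh87}.
Cutoff test functions are used to localize constrained energy minimizers in numerical
homogenization \cite{MaPe14}, \cite{GHV17}, \cite{HLS25}.
Lemma \ref{gauge} is a linear lattice analogue of the Coulomb gauge estimates of
\cite{Uhl82}.
\bigskip

\textbf{Notation}:
\begin{enumerate}
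\item A H\"older exponent $0<\al<1$ and a positive integer $c_0$ are fixed once and
for all. Apart from these, constants $C$ depend only on $L$. Their value can differ
between occurrences. The parameter $M$ is a large power of $L$.
\item Fields and regions are lifted periodically to $\bbR^3$, and cubes are cubes in
$\bbR^3$. We use the distance $|x|=\max_\mu|x_\mu|$ and put
$U(x,r)=\{y:|y-x|\leq r\}$.
\item The lattice spacing is one, except in the statement of theorem \ref{REG} and
the remarks on it. The pairing $\langle\cdot,\cdot\rangle$ is the unweighted sum,
and one of its entries always has finite support. On a cube $V$, $\|u\|_{(\al)}$ is
the largest value of $|u(x)-u(y)|/|x-y|^\al$ over $x\neq y$ in $V$ and over the
components of $u$.
\end{enumerate}

\section{Block averaging on the dual lattice} \label{averaging}

\subsection{faces and edges}

Translate the lattice so that its sites are $(\bbZ+\frac12)^3$ and the averaging
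blocks of side $L^j$ are the closed cubes of the grid $L^j\bbZ^3$.
We call these \emph{$j$-blocks}, and speak of their $j$-faces, $j$-edges and
$j$-corners. A bond of the lattice of spacing $L^j$ joins the centers of two
$j$-blocks and crosses one $j$-face. A plaquette of that lattice encircles one
$j$-edge. We identify bonds with faces, plaquettes with edges, and all of them with
their centers. If $X$ is a union of $j$-blocks, a bond is then in $X$ exactly when
it has at least one end in $X$. Likewise a plaquette is in $X$ exactly when one of
its four sites is.

Thus $\cA$ is a function on $0$-faces, with component $\cA_\mu$ on the faces normal
to the unit vector $\hat\mu$. Functions on $0$-edges have components in the same way.
Define $\nabla,\curl,\dv$ by the usual formulas with
\be
(\pa_\mu u)(x)=u(x+\tfrac12\hat\mu)-u(x-\tfrac12\hat\mu).
\ee
The $\curl$ takes face fields to edge fields and conversely, and these two maps are
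adjoint. The usual identities hold: $\curl\nabla=0$, $\dv\curl=0$, Stokes' theorem, and
\be \label{hodge}
\curl\curl-\nabla\dv=-\Delta ,
\ee
where $\Delta$ is the nearest neighbor Laplacian on each component.
A gauge transformation is $\cA\to\cA-\nabla\lambda$ with $\lambda$ a function on sites.
We write
\be
F=d\cA=\curl\cA \quad \textrm{(on edges)}, \qquad J=\curl F \quad \textrm{(on faces)}.
\ee
Note that $\dv F=0$.

Let $G=(-\Delta)^{-1}$ be convolution with the free Green's function on $\bbZ^3$.
We need the classical bounds, for $0\leq n\leq 3$,
\be \label{green}
\begin{split}
|\pa^nG(x)| &\leq C(1+|x|)^{-1-n}, \\
|\pa G(x)-\pa G(x')| &\leq C|x-x'|^\al\Big((1+|x|)^{-2-\al}+(1+|x'|)^{-2-\al}\Big).
\end{split}
\ee
A proof is recalled in appendix \ref{A}.

\subsection{block averages}

Let $\ell=L^j$ and let $B_j(y)$ be the set of sites in the $j$-block with center $y$.
The block average is
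\be \label{Q}
(\cQ_j\cA)(y,y+\ell\hat\mu)=\ell^{-4}\sum_{x\in B_j(y)}\cA([x,x+\ell\hat\mu]),
\ee
where $\cA([x,x'])$ is the sum of $\cA$ over the bonds of the segment.
It is the $j$-fold composition of the one step average $\cQ$, and $\cQ_0=I$.
On the lattice of spacing $\ell$, the operator $d$ is $\ell^{-1}$ times the sum around a
plaquette.

Let $g$ be the indicator function of $(-\ell/2,\ell/2)$ and let $h(t)=(1-|t|/\ell)_+$.
For a $j$-face $f$ normal to the first axis and a $j$-edge $e$ parallel to it, define
\be \label{W}
\begin{split}
W_f(x)&=h(x_1-f_1)\,g(x_2-f_2)\,g(x_3-f_3),\\
W_e(x)&=g(x_1-e_1)\,h(x_2-e_2)\,h(x_3-e_3).
\end{split}
\ee
These formulas apply on the $0$-faces parallel to $f$ and the $0$-edges parallel
to $e$ respectively. The other components are zero. For the other directions permute
the axes.

Call a face field $J$ \emph{affine} on a block $K$ if each $J_\mu$, restricted to $K$,
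is an affine function of $x_\mu$ alone. The following can be read off from (\ref{W}).
\begin{itemize}
\item $W_f$ vanishes on every $j$-block not containing $f$, and $W_e$ on every
$j$-block not containing $e$.
\item $W_f$ is affine on every $j$-block, and hence on every smaller block.
\item $W_e$ is $1$ along $e$ and $0$ along all other $j$-edges. Also $W_e\geq0$, and
the sum of $W_e$ over all $j$-edges is $1$.
\end{itemize}

\begin{lem} \label{pair}
For a $j$-edge $e$, $\curl W_e$ is affine on every $j$-block. For any $\cA$,
\be \label{pairing}
\langle\cA,W_f\rangle=\ell^3(\cQ_j\cA)(f), \qquad
\langle F,W_e\rangle=\ell^3(d\cQ_j\cA)(e).
\ee
\end{lem}

\begin{proof}
Exactly $\ell\, W_f(b)$ of the segments in (\ref{Q}) contain a given bond $b$. This is
the first identity. For half-integer $t$ we have
\be
h(t+\tfrac12)-h(t-\tfrac12)=\ell^{-1}\big(g(t+\ell/2)-g(t-\ell/2)\big).
\ee
Hence $\curl W_e=\ell^{-1}\sum_f\pm W_f$, where the sum is over the four $j$-faces
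containing $e$ and the signs are those of the plaquette around $e$.
This is affine on $j$-blocks, and pairing it with $\cA$ gives the second identity.
\end{proof}

\subsection{multiscale minimizers}

As in \cite{Dim17}, let $\Om_1\supset\dots\supset\Om_k$, where $\Om_j$ is a union of
cubes of side $L^jM$ made of $j$-blocks, and assume the separation condition
\be \label{sep}
d(\Om_{j+1},\Om_j^c)\geq 6L^jM .
\ee
Any number of the regions may be the whole torus. Put $\Om_j=\emptyset$ for $j>k$.
Let $\Om_0$ be the set of points within distance $(c_0L^2+6)M$ of $\Om_1$, so that
(\ref{sep}) also holds for $j=0$. Put $\de\Om_j=\Om_j-\Om_{j+1}$.

The data are functions $A_j$ on the $j$-faces in $\de\Om_j$ for $1\leq j\leq k$, and a
function $A_0$ on the $0$-faces outside $\Om_1$. We call these faces
\emph{constrained}. A \emph{minimizer} is any $\cA$ which minimizes $\|d\cA\|^2$ on
the torus subject to $\cQ_j\cA=A_j$ on the constrained $j$-faces, $0\leq j\leq k$.
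No gauge condition is imposed.

A plaquette in $\de\Om_j$, $j\geq1$, can have a bond outside $\Om_j$. In forming $dA_j$
such a bond is given the value $\cQ A_{j-1}$, again as in \cite{Dim17}. Then
$dA_j=d\cQ_j\cA$ throughout $\de\Om_j$, and (\ref{pairing}) becomes
\be \label{data}
\langle F,W_e\rangle=L^{3j}\,dA_j(e) \qquad \textrm{for every $j$-edge } e\in\de\Om_j,
\quad 0\leq j\leq k .
\ee

Minimality is used only through the next lemma.

\begin{lem} \label{affine}
For a minimizer, $J$ is affine on every $j$-block in $\Om_j$, $0\leq j\leq k$.
\end{lem}

\begin{proof}
The gradient of $\frac12\|d\cA\|^2$ is $J$, and the constraints fix the numbers
$\langle\cA,W_f\rangle$. By Lagrange multipliers $J$ is a linear combination of the
$W_f$ with $f$ constrained. Let $K\subset\Om_j$ be a $j$-block and $f$ a constrained
$i$-face. If $i\geq j$ then $W_f$ is affine on $K$. If $i<j$ then
$K\subset\Om_{i+1}$ and $f\notin\Om_{i+1}$. So no $i$-block of $K$ contains $f$, and
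$W_f$ vanishes on $K$.
\end{proof}

\section{Bounds on the minimizers} \label{bounds}

In this section $\cA$ is a minimizer, except in lemma \ref{gauge}.

\subsection{local estimates}

\begin{lem} \label{local}
Let $0\leq j\leq k$ and $\ell=L^j$.
\begin{enumerate}
\item If $K$ is a $j$-block in $\Om_j$ then $\max_K|J|\leq 48\,\ell^{-4}\sum_K|F|$.
\item If $x$ is a $0$-edge and $U(x,3\ell)\subset\Om_j$ then
$|F(x)|\leq C\ell^{-3}\sum_{U(x,3\ell)}|F|$.
\end{enumerate}
\end{lem}

\begin{proof}
(1.) Take $K=[0,\ell]^3$. By lemma \ref{affine}, $J_1=u(x_1)$ on $K$ with $u$ affine.
For integers $0\leq t\leq\ell$ and $0\leq s<\ell/2$, the circulation of $F$ around the
square $\{t\}\times[s,\ell-s]^2$ is $(\ell-2s)^2u(t)$. These loops have no edges in
common, and $\sum_s(\ell-2s)^2\geq\ell^3/6$. Also $|u|\geq\frac12\max|u|$ on the first
or the last quarter of $[0,\ell]$. Therefore
\be
\sum_K|F|\ \geq\ \frac{\ell^3}{6}\sum_t|u(t)|\ \geq\ \frac{\ell^4}{48}\max|u| .
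\ee
The other components are the same.

(2.) Let $\chi(y)=\min\{1,(2-|y-x|/\ell)_+\}$. By (\ref{hodge}),
\be
\chi F=\curl G\,\curl(\chi F)-\nabla G\,\dv(\chi F).
\ee
Since $\curl F=J$ and $\dv F=0$, both $\curl(\chi F)-\chi J$ and $\dv(\chi F)$ are
bounded at $y$ by $\ell^{-1}\sum_{U(y,1/2)}|F|$. Both vanish unless
$\ell-\frac12\leq|y-x|\leq2\ell+\frac12$, and for such $y$ we have
$|\pa G(x-y)|\leq C\ell^{-2}$. Evaluating at $x$ and using (\ref{green}),
\be
|F(x)|\leq C\ell\max_{U(x,2\ell)}|J|+C\ell^{-3}\sum_{U(x,3\ell)}|F| .
\ee
Now bound $J$ by (1.).
\end{proof}

\subsection{a decomposition of the field strength}

\begin{lem} \label{one}
Let $X$ be a union of $j$-blocks, and let $E$ be an edge field whose curl is affine on
each of them. Let $\bar E(e)$ be the mean of $E$ along the $j$-edge $e$. Then
\be
E=\sum_{e\in X}\bar E(e)W_e+\nabla\psi \qquad \textrm{on } X,
\ee
where $\psi$ is a function on $0$-corners which vanishes at the $j$-corners and
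outside $X$.
\end{lem}

\begin{proof}
Let $E'=E-\sum_{e\in X}\bar E(e)W_e$ and let $K$ be a $j$-block of $X$. Then $E'$ sums
to zero along each edge of $K$, and $\curl E'$ is affine on $K$ by lemma \ref{pair}.
In particular $\curl E'$ is constant on each face of $K$, and by Stokes' theorem the
constant is zero. Being affine, $\curl E'$ then vanishes on all of $K$.

So $E'=\nabla\psi_K$ on $K$. The function $\psi_K$ has the same value at the eight
corners, and we take this value to be zero. If two blocks meet, their intersection is
connected and contains a $j$-corner, so the two functions agree on it. Hence they
define a single $\psi$ on $X$, which we extend by zero.
\end{proof}

Two applications of this lemma take care of the boundary between two scales, whatever
its shape. Let $\cE_j$ consist of the $j$-edges in $\Om_j$ and the $(j-1)$-edges in
$\de\Om_{j-1}$.

\begin{lem} \label{two}
Let $1\leq j\leq k$ and $\ell=L^j$. On $\Om_{j-1}$ we have
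\be \label{decomp}
F=\sum_{e\in\cE_j}\si(e)W_e+\nabla\phi ,
\ee
where
\be \label{coeff}
|\si(e)|\leq C\max_{U(e,2\ell)}|F|, \qquad |\phi(x)|\leq C\ell\max_{U(x,2\ell)}|F| .
\ee
\end{lem}

\begin{proof}
By lemmas \ref{affine} and \ref{one}, $F=P+\nabla\psi$ on $\Om_j$, where
$P=\sum\bar F(e)W_e$ is a sum over the $j$-edges in $\Om_j$. The field
$E=F-P-\nabla\psi$ is defined everywhere and vanishes on $\Om_j$. Its curl is
$J-\curl P$, which is affine on the $(j-1)$-blocks of $\Om_{j-1}$. So lemma \ref{one}
applies again and gives $E=P'+\nabla\psi'$ on $\Om_{j-1}$. Here $P'=\sum\bar E(e)W_e$
is a sum over $(j-1)$-edges, and those in $\Om_j$ have coefficient zero. This is
(\ref{decomp}) with $\phi=\psi+\psi'$.

On any $j$-block $K$ we have $|P|\leq\max_K|F|$. If $K\subset\Om_j$, summing
$\nabla\psi=F-P$ along a path from a corner gives $|\psi|\leq6\ell\max_K|F|$ on $K$.
Now let $K'$ be a $(j-1)$-block in $\Om_{j-1}$, and let $s$ be the maximum of $|F|$
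within distance $\ell$ of $K'$. On $K'$ we have $|P|\leq s$ and $|\psi|\leq6\ell s$.
The sum of $\nabla\psi$ along an edge $e$ of $K'$ telescopes, so
$|\bar E(e)|\leq(2+12L)s$. Hence $|P'|\leq Cs$ on $K'$. Finally $\phi=\psi$ at the
corners of $K'$ and $\nabla\phi=F-P-P'$ on $K'$, so $|\phi|\leq C\ell s$ on $K'$.
Together with the obvious bound on $\bar F(e)$ this proves (\ref{coeff}).
\end{proof}

\subsection{the maximum bound}

The main estimate is the following.

\begin{lem} \label{max}
Let $M$ be sufficiently large, depending on $L$. Let $\rho_0,\dots,\rho_k>0$ satisfy
$\rho_i/\rho_j\leq L^{3|i-j|}$, and suppose that $|dA_j|\leq\rho_j$ on $\de\Om_j$ for
$0\leq j\leq k$. Then
\be
|F|\leq C\rho_j \quad \textrm{ on } \de\Om_j, \qquad 0\leq j\leq k .
\ee
\end{lem}

\begin{proof}
\textbf{Part I:} We first localize to two scales. Let
$\theta=\max_i\max_{\de\Om_i}|F|/\rho_i$. By periodicity this is attained at some
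$x_0\in\de\Om_i$. If $i=0$ then $F(x_0)=dA_0(x_0)$ and $\theta\leq1$. So suppose $i\geq1$.

By (\ref{sep}) the cube $U(x_0,L^{i-1}M)$ lies in $\Om_{i-1}-\Om_{i+2}$, and it cannot
meet both $\Om_i^c$ and $\Om_{i+1}$. Take $j=i+1$ if it meets $\Om_{i+1}$, and $j=i$
otherwise. With $\ell=L^j$ and $R=M/L^2>5$ we then have
\be \label{U}
U\equiv U(x_0,R\ell)\subset\de\Om_{j-1}\cup\de\Om_j, \qquad
|F|\leq C\theta\rho_j \ \textrm{ on } U .
\ee
Let $U'=U(x_0,(R-4)\ell)$ and $F^*(x)=\max_{U(x,3\ell)}|F|$. By lemma \ref{local} on
the scale $L^{j-1}\leq\ell/3$ and the Schwarz inequality,
\be \label{mean}
F^*(x)^2\leq C\ell^{-3}\sum_{U(x,4\ell)}F^2, \qquad x\in U' .
\ee

For $0<\ga\leq1$, to be chosen below, define
\be
w(x)=\exp(-\ga|x-x_0|/\ell), \qquad S=\ell^{-3}\sum_UwF^2 .
\ee
Until $\ga$ is chosen the constants do not depend on it. The weight $w$ changes by a
bounded factor over a distance $4\ell$. So (\ref{mean}), first at $x_0$ and then summed
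against $w$, gives
\be \label{S}
\theta^2\rho_j^2\leq CS, \qquad \ell^{-3}\sum_{U'}w\,(F^*)^2\leq CS .
\ee
\medskip

\noindent
\textbf{Part II:} Next we construct a test field. Let $\epsilon=\exp(-\ga(R-5))$ and
$v=(w-\epsilon)_+$. Then $v(x)=0$ for $|x-x_0|\geq(R-5)\ell$, and
\be \label{lip}
|v(y)-v(x)|\leq C\ga\,\ell^{-1}|y-x|\,w(x) \qquad \textrm{for } |y-x|\leq\ell .
\ee
With $\si,\phi$ from lemma \ref{two} put
\be
E=\sum_{e\in\cE_j}v(e)\si(e)W_e+\nabla(v\phi).
\ee
This field is supported in $U'$, and it has two properties.

First, its pairing with $F$ is controlled by the data. The gradient contributes nothing
since $\dv F=0$. By (\ref{U}) no edge with $v(e)\neq0$ is in $\Om_{j+1}$, so
(\ref{data}) applies and gives $|\langle F,W_e\rangle|\leq C\ell^3\rho_j$.
For these edges $|\si(e)|\leq C\theta\rho_j$ by (\ref{coeff}) and (\ref{U}).
Since $\sum_ev(e)\leq C\ga^{-3}$,
\be \label{first}
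\ell^{-3}|\langle F,E\rangle|\leq C\ga^{-3}\theta\rho_j^2 .
\ee

Second, $E$ is close to $vF$. If $x\in U'$ is a $0$-edge with endpoints $x_\pm$, then
by (\ref{decomp})
\be
\begin{split}
(E-vF)(x)=&\sum_{e\in\cE_j}\big(v(e)-v(x)\big)\si(e)W_e(x)\\
&+\big(v(x_+)-v(x)\big)\phi(x_+)-\big(v(x_-)-v(x)\big)\phi(x_-).
\end{split}
\ee
At most eight edges $e$ contribute, all within distance $\ell$ of $x$. So
(\ref{coeff}) and (\ref{lip}) give $|E-vF|\leq C\ga wF^*$ on $U'$. Outside $U'$ both
$E$ and $v$ vanish. By (\ref{S}) there is a constant $C_1\geq1$ such that
\be \label{second}
\ell^{-3}|\langle F,E-vF\rangle|\leq C_1\ga S .
\ee
\medskip

\noindent
\textbf{Part III:} Since $w\leq v+\epsilon$, the bounds (\ref{U}), (\ref{first}),
(\ref{second}) yield
\be
S\ \leq\ \ell^{-3}\langle F,vF\rangle+\epsilon\,\ell^{-3}\sum_UF^2
\ \leq\ C_1\ga S+C\ga^{-3}\theta\rho_j^2+C\epsilon R^3\theta^2\rho_j^2 .
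\ee
Choose $\ga=1/(2C_1)$ and move the first term to the left. Then (\ref{S}) gives
\be
\theta^2\leq C\theta+CR^3\exp(-\ga R)\,\theta^2 .
\ee
For $M=L^2R$ sufficiently large the coefficient of $\theta^2$ on the right is at most
$\frac12$. Hence $\theta\leq C$.
\end{proof}

\subsection{a local gauge}

\begin{lem} \label{gauge}
Let $r\geq4$, let $V$ be a cube of side at most $\kappa r$, and let $V'$ be the set of
points within distance $r$ of $V$. Let $\cA$ be any gauge field with $|F|\leq\beta_0$
and $|J|\leq\beta_1$ on $V'$. Then $\cA$ is gauge equivalent on $V$ to a field $\cA'$
which satisfies there
\be
|\cA'|\leq Cr\beta_0, \qquad
|\pa\cA'|+r^\al\|\pa\cA'\|_{(\al)}\leq C(\beta_0+r\beta_1).
\ee
Here $C$ may depend on $\kappa$, and $\cA'$ does not depend on $\beta_0,\beta_1$.
\end{lem}

\begin{proof}
For a site $x\in V'$ let $\lambda(x)$ be the sum of $\cA$ along the path which leads to
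$x$ from a fixed site of $V'$, changing the three coordinates in order. Let
$a=\cA-\nabla\lambda$ on bonds with both ends in $V'$, and $a=0$ on all others. By
Stokes' theorem each value of $a$ is a signed sum of at most $Cr$ values of $F$ in $V'$,
so $|a|\leq Cr\beta_0$. Define
\be
\cA'=G\curl\curl a=a+\nabla(G\dv a).
\ee
The second form follows from (\ref{hodge}). It shows that $\cA'$ is gauge equivalent to
$\cA$ on $V$.

Write $\curl a=1_{V'}F+b_0$ and $\curl(1_{V'}F)=1_{V'}J+b_1$. The fields $b_0,b_1$ are
supported within distance $1$ of the boundary of $V'$, with $|b_0|\leq Cr\beta_0$ and
$|b_1|\leq C\beta_0$. Thus $\sum|b_0|\leq Cr^3\beta_0$ and $\sum|b_1|\leq Cr^2\beta_0$,
and their supports have distance at least $r-1$ from $V$. We have
\be
\cA'=\curl G\,(1_{V'}F+b_0)=G(1_{V'}J)+\big[Gb_1+\curl G\,b_0\big].
\ee
Now use (\ref{green}). The first expression is at most $Cr\beta_0$ on $V$.
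In the second, the $n$-th differences of the bracket are at most $Cr^{1-n}\beta_0$ on
$V$ for $n=1,2$. So the bracket contributes at most $C\beta_0$ to
$|\pa\cA'|+r^\al\|\pa\cA'\|_{(\al)}$. Finally, summing (\ref{green}) over $V'$ gives
$|\pa G(1_{V'}J)|\leq Cr\beta_1$ and $\|\pa G(1_{V'}J)\|_{(\al)}\leq Cr^{1-\al}\beta_1$.
\end{proof}

\subsection{regularity}

We state the result in the units of \cite{Dim17}. There the lattice has spacing
$L^{-k}$ and the fields are $L^{k/2}\cA(L^k\,\cdot)$ and $L^{k/2}A_j(L^k\,\cdot)$.
So $\Om_j$ is a union of cubes of side $L^{-(k-j)}M$. If $\sq$ is one of these, let
$\sq^\dagger$ be the cube obtained by adding $c_0L$ layers of cubes of the same size.

\begin{thm} \label{REG}
(regularity) There is a constant $C_0$, depending only on $L$, such that the following
holds when $M$ is sufficiently large. Let $\cA$ be any minimizer, and let
$p_0,\dots,p_k>0$ satisfy $p_i/p_j\leq L^{|i-j|}$. Let $1\leq j\leq k$, and let $\sq$ be
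a cube of side $L^{-(k-j)}M$ with sites in $\de\Om_j$ and with
$\sq^\dagger\subset\Om_{j-1}$. Then $\cA$ is gauge equivalent on $\sq^\dagger$ to a field
$\cA'$ which satisfies there
\be \label{main}
L^{-\frac12(k-j)}|\cA'|,\quad L^{-\frac32(k-j)}|\pa\cA'|,\quad
L^{-(\frac32+\al)(k-j)}\|\pa\cA'\|_{(\al)}\ \leq\ C_0Mp_jD,
\ee
where
\be \label{D}
D=\max_{0\leq i\leq k}\ L^{-\frac32(k-i)}p_i^{-1}\max_{\de\Om_i}|dA_i| .
\ee
\end{thm}

\noindent\textbf{Remarks}.
\begin{enumerate}
\item Every field on the minimizing orbit is covered, including the axial and Landau
gauge minimizers. The hypothesis in \cite{Dim17} that the data $A_j$ be axial is not needed.

\item The term $i=0$ in (\ref{D}) involves only a collar around $\Om_1$, and is absent if
$\Om_1$ is the whole torus. It is omitted from the displayed statement in \cite{Dim17},
although the proof there assumes the bound on $dA_0$. It cannot be left out.
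Take a plaquette of $\sq^\dagger$ whose sites lie in a single $1$-block outside $\Om_1$.
Let $A_0$ be $1$ and $-1$ on two of its parallel bonds, and let all other data vanish.
Then $\cQ A_0=0$, so the terms $i\geq1$ in (\ref{D}) vanish, but $d\cA\neq0$ on that
plaquette.

\item The condition $\sq^\dagger\subset\Om_{j-1}$ is also implicit in \cite{Dim17}. Part IV
of the proof there divides a cube containing $\sq^\dagger$ between $\Om_j$ and
$\de\Om_{j-1}$. The condition is automatic for $j=1$, and at weak coupling it is automatic
for all $j$ for the more widely separated regions used in \cite{Dim20}. It cannot simply
be dropped either. Take slabs with equality in (\ref{sep}), all $p_i=1$, and $\sq$ at the
boundary of $\Om_k$. Then $\sq^\dagger$ crosses $\de\Om_1$. Let the data be supported on one
bond in the middle of $\sq^\dagger\cap\de\Om_1$. Since $dA_1$ is an average of $d\cA$, any
$\cA'$ has $\max|\pa\cA'|\geq\frac12L^{\frac32(k-1)}D$, which violates (\ref{main}) for large
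$k$. In both examples the data can be made axial by a gauge transformation.

\item If $\sq^\dagger$ wraps around the torus, the gauge transformation is defined on the
lifted cube. This is unavoidable, since a constant field has $D=0$ and nonzero sums along
loops that wind around the torus.
\end{enumerate}

\begin{proof}
Scale back to the unit lattice and put $\ell=L^j$. For any $D'>D$ let
$\rho_i=D'L^{-\frac32i}p_i$. Then (\ref{D}) gives $|dA_i|\leq\rho_i$ on $\de\Om_i$, and the
$\rho_i$ satisfy the hypothesis of lemma \ref{max}. The bound (\ref{main}), with $D'$ in
place of $D$, becomes
\be \label{unit}
\ell^{-1}|\cA'|,\quad |\pa\cA'|,\quad \ell^\al\|\pa\cA'\|_{(\al)}\ \leq\ C_0M\rho_j .
\ee

Let $V=\sq^\dagger$ and $r=L^{j-2}M$. Then $V$ has side $\kappa r$ with
$\kappa=(2c_0L+1)L^2$, and $4\ell\leq r\leq M\ell$ for large $M$. Let $V''$ be the set of
points within distance $2r$ of $V$, and let $j_0=\max(j-2,0)$. We have
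$V''\subset\Om_{j_0}$, by (\ref{sep}) if $j\geq2$ and by the definition of $\Om_0$ if $j=1$.
Also $V''$ contains a point outside $\Om_{j+1}$. So by (\ref{sep}) it misses $\Om_{j+n}$,
where $n\geq2$ is a fixed integer with $6L^{n+1}>\kappa+4$. Thus $V''$ meets only regions
$\de\Om_i$ with $|i-j|\leq n$, and lemma \ref{max} gives $|F|\leq C\rho_j$ on $V''$.

Every $0$-face within distance $r$ of $V$ lies in a $j_0$-block contained in $V''$. On such
a face the first part of lemma \ref{local} gives $|J|\leq C\rho_j/\ell$. Now apply lemma
\ref{gauge} with $\beta_0=C\rho_j$ and $\beta_1=C\rho_j/\ell$. It yields
\be
|\cA'|\leq CM\ell\rho_j, \qquad |\pa\cA'|+r^\al\|\pa\cA'\|_{(\al)}\leq CM\rho_j .
\ee
Since $r\geq\ell$ this implies (\ref{unit}). The field $\cA'$ does not depend on $D'$, so we
may let $D'$ decrease to $D$.
\end{proof}

\appendix

\section{Bounds for the free Green's function} \label{A}

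We recall the standard proof of (\ref{green}). Up to a bounded shift of $x$, an $n$-th
difference of $G$ is
\be
(2\pi)^{-3}\int_{[-\pi,\pi]^3}\exp(i\xi\cdot x)\,m(\xi)\,d\xi, \qquad
m(\xi)=\frac{\prod_{s=1}^n(\exp(i\xi_{\mu_s})-1)}{\sum_\mu4\sin^2(\xi_\mu/2)},
\ee
with $x\in\bbZ^3$. The function $m$ is periodic and integrable, and its derivatives of order
$q$ are $O(|\xi|^{n-2-q})$. For $x\neq0$ split the integral with a smooth cutoff at
$|\xi|\sim1/|x|$. The inner part is at most $C|x|^{-1-n}$. In the outer part integrate by
parts $n+2$ times in the direction of the largest coordinate of $x$. The result is at most
\be
C|x|^{-n-2}\int_{|\xi|\geq1/(2|x|)}|\xi|^{-4}\,d\xi\ \leq\ C|x|^{-1-n}.
\ee
This proves the first bound. For the second let $t=|x-x'|\geq1$. If $t\leq|x|/2$, sum the
bound for $n=2$ along a shortest path from $x$ to $x'$. This gives
$Ct(1+|x|)^{-3}\leq Ct^\al(1+|x|)^{-2-\al}$. Otherwise $1+|x|$ and $1+|x'|$ are both at most
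$4t$, and it suffices to apply the bound for $n=1$ to each term.

\end{document}
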